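# Single-Exponential FPT Algorithms for 2- and 3-Vertex-Connectivity Augmentation with Arbitrary Costs

Claude

*Autonomous unpublished manuscript*

## Abstract

In restricted-link vertex-connectivity augmentation, at most $k$ links from a given list must be added to a graph so that it becomes $\lambda$-vertex-connected at minimum cost. Koana and Kumabe solved the case $\lambda=2$ in $O^*(36^kW)$ time, where $W$ is the largest link cost. They asked whether the pseudo-polynomial factor $W$ can be avoided, and whether single-exponential time is possible for $\lambda=3$.

We answer both questions affirmatively. For arbitrary input graphs and costs given in binary, we give deterministic algorithms running in $O^*(29^k)$ time for $\lambda=2$ and in $O^*(2^{O(k)})$ time for $\lambda=3$. The second bound also holds for every fixed $\lambda$ when the input is $(\lambda-1)$-vertex-connected.

We split the input into $O(k)$ parts and show that the exact position of a link end needs to be compared with at most one other link end. The remaining requirements are expressed by determinants of order $O(k)$.

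## 1 Introduction

Connectivity augmentation seeks a cheapest way to make a network resistant to failures by adding edges, called links. When the links must come from a prescribed list, the problem contains Hamiltonian Cycle already for target connectivity $2$. We study it with the number $k$ of added links as the parameter.

The first single-exponential algorithms raise connectivity by one. Basavaraju et al. [4] obtained $O^*(9^k)$ time for edge connectivity, where $O^*$ hides factors polynomial in the bit length of the input. Nutov [18] obtained the same bound for vertex connectivity with target $\lambda\le3$.

For arbitrary input graphs, Marx and Végh [16] solved weighted $2$-edge-connectivity augmentation in $O^*(k^{O(k)})$ time. For unweighted vertex connectivity, Carmesin and Ramanujan [6] obtained $O^*(k^{O(k)})$ time for $\lambda\le4$. Korhonen and Thorup [14] obtained $O^*((k+\lambda)^{O(k)})$ time for all $\lambda$.

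The work closest to ours is that of Koana and Kumabe [11]. Their $O^*(36^kW)$-time algorithm for $\lambda=2$ handles integer costs up to $W$. They left open both costs given in binary and the case $\lambda=3$. They later gave single-exponential algorithms for strong connectivity augmentation of digraphs [12].

| Target | Input graph | Running time | Costs | Ref. |
|---|---|---|---|---|
| $\lambda\le3$ | $(\lambda-1)$-connected | $O^*(9^k)$ | arbitrary | [18] |
| $\lambda\le4$ | arbitrary | $O^*(k^{O(k)})$ | unit | [6] |
| any $\lambda$ | arbitrary | $O^*((k+\lambda)^{O(k)})$ | unit | [14] |
| $\lambda=2$ | arbitrary | $O^*(36^kW)$ | at most $W$ | [11] |
| $\lambda=2$ | arbitrary | $O^*(29^k)$ | arbitrary | This work |
| $\lambda=3$ | arbitrary | $O^*(2^{O(k)})$ | arbitrary | This work |
| fixed $\lambda$ | $(\lambda-1)$-connected | $O^*(2^{O(k)})$ | arbitrary | This work |

*Table 1: Parameterized algorithms for vertex-connectivity augmentation.*

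The problem is defined as follows.

> **$\lambda$-Vertex-Connectivity Augmentation ($\lambda$-VCA)**
>
> **Input:** A graph $G=(V,E)$, a set $L$ of links on $V$, an integer $k$, and costs $c\colon L\to\mathbb Z_{\ge0}$ in binary.
>
> **Task:** Find a cheapest $A\subseteq L$ with $|A|\le k$ such that $G+A$ is $\lambda$-vertex-connected, or report that there is none.
>
> **Parameter:** $k$.

**Theorem 1.1.** *Fix $\lambda$. If $\lambda\le3$ or $G$ is $(\lambda-1)$-vertex-connected, then $\lambda$-VCA can be solved deterministically in $O^*(2^{O(k)})$ time.*

The constant in this exponent is large. For $\lambda=2$, a separate algorithm also improves the base of [11].

**Theorem 1.2.** *$2$-VCA can be solved deterministically in $O^*(29^k)$ time.*

The reduction recalled in [11, Section 3.2] transfers both theorems to edge connectivity.

We do not obtain $2^{O(k)}$ for arbitrary inputs with $\lambda\ge4$, and Section 2 explains the obstacle. Nor do we claim that $2^{O(k)}$ is optimal, since subexponential algorithms for Hamiltonian Cycle have recently been reported [2].

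**Organization.** Section 2 outlines the proofs, and Section 3 collects notation and tools. Section 4 decomposes the input graph. Section 5 reduces $\lambda$-VCA to an auxiliary problem, which Section 6 solves to prove Theorem 1.1. Section 7 proves Theorem 1.2.

## 2 Technical Overview

**Corridors.** A feasible instance has a partition into $O(k)$ parts of two kinds. No small separator splits a *solid* part. A *corridor* can be split in many places, but always between its two ends.

**Coupling link ends.** All separators in one corridor are destroyed if a single augmenting path joins its ends. This path may enter the corridor by one link and leave by another. Whether it can do so depends on the two endpoints, so we *couple* them. Each link end is coupled at most once. The selected links therefore form paths and cycles, which can be scanned while remembering two ends.

**Certifying connectivity.** We test all corridors together using two digraphs whose vertices form $O(k)$ cliques. Their connectivity is certified by linear independence in dimension $O(k)$. During the scan we keep minimum-cost bases in an exterior algebra. Costs are only added and compared.

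**The limit of the method.** Under the hypotheses of Theorem 1.1, a separator that splits one corridor has no vertex to spare in another. For arbitrary inputs with $\lambda\ge4$, it may have one. Our digraph could then count two links at that vertex as disjoint connections.

**The case $\lambda=2$.** Here we use dynamic programming over ears. A branch that hangs from the part already built is solved as a smaller instance.

## 3 Preliminaries

Throughout, $\lambda$ is fixed, hidden constants may depend on it, and $\kappa:=\lambda-1$. We assume $k\ge1$ and $n:=|V|>\lambda$.

### 3.1 Graph-Theoretic Notions

A *separation* of a graph or digraph is a partition $(X,S,Y)$ of its vertices with no edge or arc from $X$ to $Y$. It is a *cut* if $X,Y\neq\emptyset$ and $|S|<\lambda$. Then $X$ and $Y$ are its *sides*, and $(Y,S,X)$ is its *reverse*. A graph or digraph is *$\lambda$-connected* if it has no cut.

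A cut *splits* a set that meets both $X$ and $Y$. An unsplit set with at least $\lambda$ vertices meets exactly one side, and we say that it *lies on* that side. A cut *separates $P$ from $Q$* if $P\cap Y=Q\cap X=\emptyset$.

Every side of a cut of $G$ contains an end of a link of every solution. Hence a feasible instance has at most $2k$ pairwise disjoint sides.

The *corners* of two cuts are the four intersections of a side of one with a side of the other. The corners $X\cap X'$ and $Y\cap Y'$ are *opposite*, as are the other two.

**Lemma 3.1.** *Let $(X,S,Y)$ and $(X',S',Y')$ be cuts of a $\kappa$-connected graph. If two opposite corners are nonempty, both are sides of cuts. If all four are nonempty, then*
$$|S\cap X'|=|S\cap Y'|=|X\cap S'|=|Y\cap S'|.$$

*Proof.* The neighbors of $X\cap X'$ lie in its *border* $(S\cap X')\cup(S\cap S')\cup(X\cap S')$. The sizes of opposite borders sum to $2\kappa$, and a nonempty corner has a border of size at least $\kappa$. This proves the first claim. In the second case all four borders have size $\kappa=|S|=|S'|$, which gives the equalities. ∎

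In a tree decomposition, an *adhesion set* is the intersection of two adjacent bags.

**Lemma 3.2 (Korhonen [13]).** *For fixed $\lambda$, one can compute in polynomial time a tree decomposition with adhesion sets of size less than $\lambda$ such that no cut $(X,S,Y)$ has at least $\lambda$ vertices of the same bag in each of $X\cup S$ and $Y\cup S$.*

By contracting tree edges, we may assume that no bag is contained in an adjacent bag. Every tree edge then induces a cut.

### 3.2 Algebraic Tools

**Lemma 3.3 (Hash families [17]).** *One can construct $O^*(2^{O(d)})$ maps $[n]\to[d]$, within the same time bound, such that every set of at most $d$ elements is mapped injectively by one of them. For maps $[n]\to[d^2]$, polynomial size and time suffice.*

**Lemma 3.4.** *A nonzero rational polynomial of degree $d$ is nonzero at some nonnegative integer point with coordinate sum at most $d$.*

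*Proof.* Take a monomial $\prod_i x_i^{d_i}$ of degree $d$ with nonzero coefficient. By the Combinatorial Nullstellensatz [3], the polynomial does not vanish on all of $\prod_i\{0,\dots,d_i\}$. ∎

## 4 From Graphs to Corridors

In Sections 4 and 5, either $\lambda\ge2$ and $G$ is $\kappa$-connected, or $\lambda=3$.

**Lemma 4.1.** *In polynomial time, one can either report infeasibility or partition $V$ into $O(k)$ solid parts and corridors. No cut splits a solid part. Each corridor $H$ comes with disjoint $\lambda$-sets $P_H,Q_H$ that avoid all corridors. With $\widehat H:=P_H\cup H\cup Q_H$, the following hold.*

- *(C1) $|H|\ge\lambda$, $|N(H)|=O(1)$, and $G$ has $\kappa$ disjoint $P_H$–$Q_H$ paths.*
- *(C2) If a cut splits $H$, then it or its reverse separates $P_H$ from $Q_H$.*
- *(C3) If a cut splits $\widehat H$, then it splits $P_H\cup Q_H$.*
- *(C4) If a cut $(X,S,Y)$ splits $\widehat H$ and $H'$ is another corridor, then $\widehat{H'}$ is unsplit and $S\cap H'=\emptyset$.*

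We prove the lemma after some preparation.

**Pieces.** If $G$ is $\kappa$-connected, it is the only *piece*, and we put $C:=\emptyset$. Otherwise $\lambda=3$, the pieces are the blocks with at least three vertices, and $C$ is the set of cut vertices.

In the second case, the forest of blocks and cut vertices has $O(k)$ nodes if the instance is feasible. Indeed, its leaves and isolated nodes give disjoint sides. On a path of degree-two nodes, the vertices strictly between the first and third of three consecutive cut vertices also form a side. We reject if these sides show infeasibility.

Every piece $B$ is $\kappa$-connected. A cut $(X,S,Y)$ of $G$ that splits $V(B)$ thus has $S\subseteq V(B)$ and $|S|=\kappa$, and restricts to a cut of $B$.

**Terminals.** In each piece $B$, choose an inclusion-minimal set $T_B$ such that $T_B\cup C$ meets every side of a cut of $B$. This takes polynomially many flow computations. The vertices of $T_B\cup(C\cap V(B))$ are the *terminals* of $B$.

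We bound $T_B$ by an argument from [14]. For $t\in T_B$, choose a cut $(X_t,S_t,Y_t)$ of $B$ such that $t$ is the only terminal in $X_t$, with $X_t$ minimal. Since $|S_t|=\kappa$, some $|T_B|/(2\kappa+1)$ or more of these vertices avoid each other's separators.

For two such vertices $t,t'$, the opposite corners $X_t\cap Y_{t'}$ and $Y_t\cap X_{t'}$ are nonempty. Lemma 3.1 and minimality give $X_t\subseteq Y_{t'}$. These sets $X_t$ are therefore disjoint, and they are sides in $G$ because they avoid $C$. We may thus reject unless $\sum_B|T_B|\le2k(2\kappa+1)$.

**Strips.** Apply Lemma 3.2 to each piece. Mark all nodes of degree other than two. For each terminal, also mark one node whose bag contains it. The vertices private to a leaf bag form a side and so include a terminal. Hence $O(k)$ nodes are marked.

Consider each maximal path of unmarked nodes. For each vertex of its two outer adhesion sets, mark the first and last nodes of the path whose bags contain that vertex. The maximal unmarked paths that remain are the *strips*. There are $O(k)$ strips and marked nodes.

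A strip with $m$ nodes is incident with $m+1$ tree edges. They induce cuts $(X_i,S_i,Y_i)$ of its piece, for $0\le i\le m$, with $X_0\subseteq\dots\subseteq X_m$. By the marking,

$$\text{every terminal of the piece lies in } X_0,\text{ in }Y_m,\text{ or in all of }S_0,\dots,S_m.\tag{1}$$

For $i<j$, put $U_{i,j}:=Y_i\cap X_j$. This set contains no terminal, and $N(U_{i,j})\subseteq S_i\cup S_j$. Every bag has a vertex absent from the next bag, so $|U_{i,j}|\ge j-i-\kappa$.

**Lemma 4.2.** *Let $2\lambda\le i<j\le m-2\lambda$. If a cut $(X,S,Y)$ of the piece splits $U_{i,j}$, then $X_i$ and $Y_j$ are unsplit and lie on different sides.*

*Proof.* Suppose that $X_i$ is split. Since $Y_i$ is also split, Lemma 3.1 shows that $X\cap X_i$ and $Y\cap X_i$ are sides. Both contain terminals, which lie in $X_0$ by (1). Thus the cut has four nonempty corners with each of the cuts numbered $0$ and $i$.

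Put $h_0:=|S\cap X_0|$ and $h_i:=|S\cap Y_i|$. Since $|U_{0,i}|>\kappa$, we may assume by symmetry that $Z:=X\cap U_{0,i}$ is nonempty. By Lemma 3.1, $Z$ has at most $|X\cap S_0|+|X\cap S_i|=h_0+h_i$ neighbors in $X$. It has at most $\kappa-h_0-h_i$ neighbors in $S$ and none in $Y$. Hence $Z$ is a side without a terminal, a contradiction.

So $X_i$ is unsplit, and by symmetry so is $Y_j$. Both have more than $\kappa$ vertices. Suppose that both lie on the same side, say $X$. The opposite corners $X\cap X_i$ and $Y\cap Y_i$ are nonempty, so $Y\cap Y_i$ contains a terminal. By (1), it lies in $Y_m\subseteq Y_j$, a contradiction. ∎

*Proof of Lemma 4.1.* Call a strip *long* if $m\ge8\lambda+3\lambda^2$. Mark the first and last $4\lambda$ nodes of each long strip, and all nodes of the other strips.

For a long strip, let $U:=U_{4\lambda,m-4\lambda}$. Obtain $H$ from $U$ by deleting the neighbors of every vertex of $N(U)$ that has at most $\kappa$ neighbors in $U$. At most $2\kappa^2$ vertices are deleted. Choose $\lambda$-sets
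$$P_H\subseteq U_{2\lambda,4\lambda},\qquad Q_H\subseteq U_{m-4\lambda,m-2\lambda}.$$

For each marked node, the vertices outside $C$ that occur only in its bag form a solid part, if there are any. Each such vertex has its closed neighborhood, of size at least $\lambda$, inside the bag. Lemma 3.2 therefore shows that the part is never split. The $O(k)$ vertices not yet assigned become singleton solid parts.

Property (C1) follows from the construction and Menger's theorem. Property (C2) follows from Lemma 4.2.

For (C3), suppose that $P_H\cup Q_H$ lies on side $X$ while $H$ meets $Y$. Apply Lemma 4.2 to $U_{2\lambda,m-4\lambda}$. Since $Q_H\subseteq Y_{m-4\lambda}$, the set $X_{2\lambda}$ lies on side $Y$. Now apply it to $U_{4\lambda,m-2\lambda}$. Since $P_H\subseteq X_{4\lambda}$, the larger set $X_{4\lambda}$ lies on side $X$, a contradiction.

For (C4), a piece other than that of $H$ contains at most one vertex of $S$, and that vertex is in $C$. So assume that $H'$ belongs to the same piece as $H$, and let $U'$ be the set from which it was obtained. The set $P_{H'}\cup U'\cup Q_{H'}$ is contained in $X_{2\lambda}$ or in $Y_{m-2\lambda}$. By Lemma 4.2 it is unsplit, say disjoint from $Y$.

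Since $S$ is a minimum separator of the piece, every $s\in S\cap U'$ has a neighbor $b\in Y$. All neighbors of $b$ in $U'$ lie in $S$, so there are at most $\kappa$ of them. Hence $s$ was deleted when $H'$ was formed. ∎

## 5 Reducing $\lambda$-VCA to CLS

A *network* is a digraph with at least $\lambda$ vertices, partitioned into *classes*. Each class is either a single vertex or a *large class*, meaning a bidirected clique on at least $\lambda$ vertices.

> **Coupled Link Selection (CLS)**
>
> **Input:** An integer $k$, two networks $D_0,D_1$ with $O(k)$ classes each, and a set of *options*. An option has a cost, a nonempty set of $O(1)$ *tokens*, $O(1)$ arcs for each network, and two *ends*. Each end is *free* or *coupled*, and a symmetric compatibility relation on coupled ends is given.
>
> **Task:** Find a cheapest set of at most $k$ options such that their token sets are disjoint, their coupled ends can be partitioned into compatible pairs, and their arcs make both networks $\lambda$-connected.

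**Aligned cuts.** Fix a corridor $H$ and $\kappa$ disjoint *base paths* from $P_H$ to $Q_H$. Call a cut of $G$ *aligned* if it separates $P_H$ from $Q_H$. Its separator consists of one vertex from each base path. Earlier vertices of the path are in $X$, and later ones are in $Y$.

Define a digraph $R_H$ with two nodes for each $v\in V$. The node $v^-$ stands for the statement $v\notin Y$, and $v^+$ stands for $v\in X$. The arcs are:

- $u^+\to v^-$ and $v^+\to u^-$ for every edge $uv$ of $G$;
- $v^+\to v^-$ for every $v$;
- $v^-\to v^+$ if $v$ is on no base path;
- $v^-\to u^+$ if $u$ immediately precedes $v$ on a base path.

Each arc is an implication valid for all aligned cuts. This is the residual description of minimum cuts [19]. We write $\leadsto$ for reachability in $R_H$.

**Lemma 5.1.** *Suppose that $G+A$ is $\lambda$-connected. Add the arcs $u^+\to v^-$ and $v^+\to u^-$ to $R_H$ for every $uv\in A$. Then there is a path $\pi_H$ from some $p^-$ with $p\in P_H$ to some $q^+$ with $q\in Q_H$ that uses each link at most once.*

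*Proof.* Suppose that no such $q^+$ is reachable from these nodes $p^-$. Let $X$ consist of the vertices $v$ with $v^+$ reachable, $S$ of those with only $v^-$ reachable, and $Y$ of the rest. This is a separation of $G+A$ with $P_H\cap Y=Q_H\cap X=\emptyset$. The set $S$ lies on the base paths and contains at most one vertex of each. Thus the separation is a cut, a contradiction.

Take a shortest path. If it used $u^+\to v^-$ and later $v^+\to u^-$, the arc $u^+\to u^-$ would shorten it. ∎

**Portals.** An *out-portal* of $H$ is a vertex of $N(H)$, or a vertex of $H$ whose successor on a base path lies outside $H$. *In-portals* are defined in the same way using predecessors.

The *trace* of an aligned cut is its restriction to $N(H)$. By the order of sides along the base paths, the trace determines:

- which out-portals are in $X$;
- which in-portals are in $Y$;
- the number $|S\cap H|$.

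For each of the $O(1)$ traces that occur, find one *representative* aligned cut by a flow computation.

**The networks.** The network $D_0$ has vertex set $V$ and both orientations of every edge of $G$. Each part from Lemma 4.1 with at least $\lambda$ vertices is completed to a large class. Smaller parts are broken into singletons.

The network $D_1$ is built in the same way, except that each corridor is first divided into $O(1)$ sets. Two of its vertices stay together if every representative assigns them to the same one of $X,S,Y$.

For each corridor $H$, we then add classes $H^-$ and $H^+$ to $D_1$, each with $\lambda$ new vertices. We make $H^-\cup P_H$ and $H^+\cup Q_H$ bidirected cliques and add all arcs from $H^+$ to $H^-$. Finally, we add classes $Z_1,\dots,Z_s$ of $\lambda$ new vertices each. We try every $s\in\{0,\dots,k\}$.

**The options.** An option is a link with a label on each end, and it has the cost of the link. Any end may be free. An end in a corridor may instead be an *entry* or an *exit* with a *name* $j\in[s]$; these ends are coupled.

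An entry at $x$ and an exit at $y$ are compatible if they have the same name, lie in the same corridor, and satisfy $x^-\leadsto y^+$. The tokens of an option are its link and the names of its entries.

Each end has a *tail set* and a *head set*. At a vertex $v$ outside all corridors, both are $\{v\}$. At $v\in H$ they are as follows.

- The tail set consists of $H^+$, the out-portals $u$ with $u^+\leadsto v^+$, and $Z_j$ if the end is an exit named $j$.
- The head set consists of $H^-$, the in-portals $u$ with $v^-\leadsto u^-$, and $Z_j$ if the end is an entry named $j$.

An option adds both orientations of its link to $D_0$. To $D_1$ it adds all arcs from the tail set of each end to the head set of the other. An entry in $H$ named $j$ also adds all arcs from $H^+$ to $Z_j$ and from $Z_j$ to $H^-$.

**Lemma 5.2.** *The links of a feasible CLS selection form a feasible augmentation.*

*Proof.* Let $A$ be these links, and suppose that $G+A$ has a cut $(X,S,Y)$. If it splits no corridor, it is a cut of the augmented $D_0$. So it splits a corridor $H$, and by (C2) we may assume that it is aligned.

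Inside $H$, replace the cut by the representative with the same trace. The result $(X',S',Y')$ is an aligned cut of $G$. By (C4), it splits no class of $D_1$. Extend it to the new vertices as follows.

- Put $H^-$ in $X'$ and $H^+$ in $Y'$.
- For an entry at $x\in H$ named $j$, put $Z_j$ in $Y'$ if $x\in Y$, and in $X'$ otherwise.
- By (C4), any other corridor is contained in one side. Put its two new classes and the classes named by its entries on that side.
- Put unused classes $Z_j$ in $X'$.

The tokens make this well defined. By alignment and (C4), no fixed arc goes from $X'$ to $Y'$. Neither does an arc added specially by an entry.

Consider an end at $v$. We claim that its tail set meets $X'$ only if $v\in X$, and that its head set meets $Y'$ only if $v\in Y$. This is immediate outside the corridors. In a corridor $H'\neq H$, it holds because $H'$ is contained in one side and all its portals lie in $H'\cup N(H')$.

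Let $v\in H$. An out-portal in $X'$ is also in $X$, and an in-portal in $Y'$ is also in $Y$. The implications of $R_H$ then give the claim for portals. If the end is an exit named $j$ and $Z_j\subseteq X'$, then the matching entry $x$ is not in $Y$. So $x^-\leadsto v^+$ gives $v\in X$. The remaining cases hold by definition.

No link of $A$ joins $X$ and $Y$. By the claim, we have therefore constructed a cut of the augmented $D_1$, a contradiction. ∎

**Lemma 5.3.** *For every feasible augmentation $A$, some value of $s$ admits a feasible CLS selection with link set $A$.*

*Proof.* For each corridor $H$, take $\pi_H$ from Lemma 5.1. Whenever one link on $\pi_H$ ends at $x\in H$ and the next link starts at $y\in H$, label these ends as an entry and an exit with a fresh name. They are compatible. Leave all other ends free.

An end lies in at most one corridor $H$, and $\pi_H$ uses its link at most once. So no end is labeled twice, and the number $s$ of names is at most $k$.

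The augmented $D_0$ is $\lambda$-connected because $G+A$ is. Suppose that the augmented $D_1$ has a cut $(X,S,Y)$. Call $H$ *open* if the cliques $H^-\cup P_H$ and $H^+\cup Q_H$ lie on different sides. The arcs from $H^+$ to $H^-$ then force the first onto side $X$.

If $H$ is not open, (C3) and the added arcs show that $H$, $H^-$, $H^+$, and the classes named by its entries lie on one side. It follows that $(X,S,Y)$ restricts to a cut of $G$. Moreover, for an end at a vertex $v$ in no open corridor,

$$v\in X\Rightarrow\text{its tail set meets }X,\qquad v\in Y\Rightarrow\text{its head set meets }Y.\tag{2}$$

Some link of $A$ crosses the restricted cut. If no corridor is open, (2) gives an arc from $X$ to $Y$. Hence some corridor $H$ is open. The restricted cut is aligned for $H$, and (C4) shows that no other corridor is open.

We prove by induction along $\pi_H$ that the starting end of each link has a tail set meeting $X$. The head set of its other end then avoids $Y$. Consider a maximal link-free subpath of $\pi_H$, from $x^-$ to $y^+$.

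If $x,y\in H$, their ends share a name $j$. By induction $Z_j$ avoids $Y$, so it meets $X$, as required.

Otherwise, the subpath contains a node whose vertex lies outside $H$. We first show that the first such node is a true statement. If $x\notin H$, this follows from (2), or from $x\in P_H$ for the first subpath. If $x\in H$, the first arc leaving $H$ has one of two forms.

- It is $u^+\to v^-$. Then $v$ is an in-portal in the head set at $x$, so $v\notin Y$.
- It is $u^-\to v^+$. Then $u$ is an in-portal in that head set, so $u\notin Y$ and $v\in X$.

All later nodes of the subpath are then true as well. If $y\notin H$ starts a link, (2) completes the step. If $y\in H$, the last arc entering $H$ is $u^+\to v^-$ or $u^-\to v^+$. Then $u$ or $v$, respectively, is an out-portal in $X$ and belongs to the tail set at $y$.

For the last subpath, the argument shows that a vertex of $Q_H$ is in $X$. This contradicts alignment. ∎

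## 6 Solving CLS

Agrawal et al. [1] applied representative sets to spanning edge-connectivity problems. We need a corresponding certificate for vertex connectivity, with dimension proportional to the number of classes.

### 6.1 A Determinant Certificate

Add to a network a set $\rho$ of $\lambda$ *root vertices* with no entering arcs. Call the result *root-connected* if it has no separation with $|S|<\lambda$, $Y\neq\emptyset$, and $\rho\cap Y=\emptyset$.

To test whether a network $D$ is $\lambda$-connected, fix $\lambda$ of its vertices. For each fixed vertex $r$, form one rooted network from $D$ and one from $D$ with all arcs reversed. In each, join every root vertex to $r$ and to all out-neighbors of $r$.

Then $D$ is $\lambda$-connected exactly when all $2\lambda$ rooted networks are root-connected. Indeed, the separator of a cut of $D$ misses some $r$, and $\rho$ can be put on the side of $r$. Conversely, in a violating separation some root vertex is in $X$, so $r$ and its out-neighbors avoid $Y$. Moving $r$ to $X$ and deleting $\rho$ gives a cut.

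Consider a rooted network with $N$ classes outside $\rho$, and let $[v]$ denote the class of $v$. Give each class $Z$ a vector $z_Z$ of $\lambda$ variables, and set $z_{[v]}:=0$ for $v\in\rho$. Given a map $p$ from vertices to $\mathbb Q^\lambda$, associate with each arc $uv$ entering a class the linear form
$$\ell_{uv}:=\langle p(u),\,z_{[v]}-z_{[u]}\rangle.$$

A *$p$-certificate* is a set of arcs with linearly independent forms that contains exactly $\lambda$ arcs entering each class. For a large class, these $\lambda$ arcs must have distinct heads.

The underlying count condition appears in Frank's matroid description of rooted connectivity [9] and in Whiteley's work on scene analysis [20]. The harmonic argument below follows Linial, Lovász, and Wigderson [15].

**Lemma 6.1.** *A rooted network is root-connected if and only if it has a $p$-certificate for some $p$.*

*Proof.* Suppose that there are both a certificate and a violating separation $(X,S,Y)$. Let $\mathcal Y$ be the set of classes meeting $Y$. These classes avoid $X$.

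Fix $Z_0\in\mathcal Y$. Work modulo the forms $\langle a,z_Z-z_{Z_0}\rangle$ with $a\in\mathbb Q^\lambda$ and $Z\in\mathcal Y$, which span a space of dimension $\lambda(|\mathcal Y|-1)$. A certificate arc $uv$ entering a class of $\mathcal Y$ is of one of three kinds.

- If $u$ is in a class of $\mathcal Y$, its form vanishes.
- If $u\in S$ is outside these classes, its form depends only on $u$.
- Otherwise $u\in X$. Then $v$ is a vertex of $S$ in a large class of $\mathcal Y$, and no other certificate arc has head $v$.

So these $\lambda|\mathcal Y|$ forms have rank at most $\lambda(|\mathcal Y|-1)+|S|<\lambda|\mathcal Y|$, a contradiction.

Conversely, assume root-connectivity. For a class $Z$, Menger's theorem gives $\lambda$ paths from distinct root vertices that meet $Z$ only in their last vertices. They are disjoint, except for a common last vertex when $Z$ is a singleton. Delete all arcs entering $Z$ that are not on these paths.

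This preserves root-connectivity. A new violating separation would have $Z\cap Y\neq\emptyset$, and hence $Z\cap X=\emptyset$. The $\lambda$ paths would then meet $S$ in distinct vertices.

Do this for every class in turn. Applying Menger's theorem to the final digraph shows that the $\lambda$ arcs entering any class have tails reached from $\rho$ by disjoint paths. We show that the arcs entering classes form a certificate.

Give each remaining arc, including those inside classes, a variable weight $w_{uv}$. Let $p$ map $\rho$ to the unit vectors, and define it elsewhere by
$$p(v)=\sum_{uv}w_{uv}\,p(u).\tag{3}$$
For any one class, put weight $1$ on the disjoint paths to its $\lambda$ tails and weight $0$ elsewhere. Then the system (3) is nonsingular, and those tails receive distinct unit vectors. Hence generic rational weights make (3) nonsingular and the tail vectors independent for all classes simultaneously.

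Suppose that all forms vanish at $z$, and put $h(v):=\langle p(v),z_{[v]}\rangle$. Then $h$ vanishes on $\rho$ and satisfies $h(v)=\sum_{uv}w_{uv}h(u)$ elsewhere. Nonsingularity gives $h=0$. Each $z_Z$ is thus orthogonal to $\lambda$ independent vectors, so $z=0$. The $\lambda N$ forms are therefore independent. ∎

### 6.2 Dynamic Programming

**Lemma 6.2.** *CLS can be solved deterministically in $O^*(2^{O(k)})$ time.*

*Proof.* Replace $D_0,D_1$ by their $4\lambda$ rooted networks. When an option supplies an arc leaving $r$, it also supplies the corresponding arcs from $\rho$.

*Choosing $p$.* Fix an optimal selection and a certificate in one of its rooted networks. The certificate has $d=\lambda N=O(k)$ arcs. Its determinant is a nonzero polynomial of degree $d$ in the vectors $p(u)$ of at most $d$ tails.

By Lemmas 3.3 and 3.4, it suffices to try $p=p'\circ g$, where $g$ is a hash map into $[d]$ and $p'\colon[d]\to\mathbb Z_{\ge0}^\lambda$ has total coordinate sum at most $d$. There are at most $2^{(\lambda+1)d}$ such maps $p'$. We try all combinations for the $4\lambda$ networks.

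*Encoding by vectors.* We use a direct sum of coordinate blocks of total dimension $M=O(k)$.

- One block holds the tokens. Its dimension is the largest number of tokens in $k$ options, and distinct tokens receive distinct Vandermonde vectors.
- Each rooted network has a block for its forms $\ell_{uv}$.
- Each class of each rooted network has a block of dimension $\lambda$. An entering arc receives a Vandermonde vector there, indexed by its head if the class is large and by the arc itself otherwise.

Choose at most $k$ options, and choose $\lambda N$ available arcs entering classes in each rooted network. All resulting vectors are independent exactly when the token sets are disjoint and the chosen arcs are certificates.

*Scanning a selection.* Matching the coupled ends arranges the options into paths and cycles. List these one after another. Each step appends an oriented option and picks a subset of its arcs in each rooted network. Afterwards, fixed arcs are picked one at a time.

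A state records the numbers of options, tokens, and arcs picked in each network. It also records the last end and the first end of the current cycle, if they are still unmatched. There are polynomially many states and steps, and the state graph is acyclic. Walks between its initial and final states enforce every requirement except independence.

*Pruning.* We use weighted representative sets [5, 8]. Associate with each partial walk the exterior product of its vectors. This product has at most $2^M$ coordinates, each of polynomial bit length. At each state, process the candidate walks by increasing cost. Keep a walk only if its product is outside the span of those already kept.

Suppose that a discarded product $\omega$ has a continuation with product $\tau$ such that $\omega\wedge\tau\neq0$. The product $\omega$ is a linear combination of kept products of no greater cost. One of them also has a nonzero product with $\tau$, so pruning preserves the optimum.

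At most $2^M$ walks remain at each state. Gaussian elimination therefore gives total time $O^*(2^{O(k)})$. ∎

*Proof of Theorem 1.1.* The case $\lambda=1$ is a minimum spanning tree problem. The case $\lambda=2$ reduces to $\lambda=3$ by adding a vertex adjacent to all others. In the remaining cases, apply Lemma 4.1 and solve the $k+1$ CLS instances by Lemma 6.2. By Lemmas 5.2 and 5.3, the cheapest result is an optimal augmentation. ∎

## 7 A Faster Algorithm for 2-VCA

We combine dynamic programming over ears, as in Jabal Ameli et al. [10], with two ideas from [11]. These are the reduction to forests and the separate treatment of the two ends of a path. In this section, a single edge counts as $2$-connected.

### 7.1 States and Transitions

**Forests.** Assume that $G$ is not $2$-connected. If it has no edge, guess one solution link and add it. Completing each block to a clique changes no cut. In each clique, choose a spanning path with as many cut vertices as possible among its two ends. Keep the union of these paths, and turn the other clique edges into free links, which count toward neither the cost nor $k$.

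For a tree $T$ of the resulting forest, let $q(T)$ be the maximum of $2$ and its number of leaves. A solution has a link end among the non-cut vertices of each leaf block. It also has two ends in each component that is a single block or vertex. We may therefore assume
$$\sum_Tq(T)\le2k.\tag{4}$$
All tables below also record the number of non-free links, and we omit this index.

**Subproblems.** Let $e=(u,v)$ be an oriented edge of a tree $T$, and let $\mathcal Y$ be a set of other trees. The *domain* $D$ consists of the trees in $\mathcal Y$ and the component of $T-e$ containing $v$. The subproblem $I(e,\mathcal Y)$ asks for cheapest links that make $T\cup D$ $2$-connected after $T\setminus D$ is contracted into $u$. A feasible link set is a *patch* for $e$. If $u$ is a leaf, nothing is contracted, so the original instance is a subproblem.

Fix $e=(u,v)$ and perform this contraction. Given links $A$, call a vertex $p$ *anchored* if, after deleting any $x\neq p$, it can still reach $\{u,v\}\setminus\{x\}$. The subproblem is solved exactly when all its vertices are anchored.

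Call $v$ and all vertices of forest degree other than two *junctions*. The components left by deleting the junctions are *segments*, and we fix a left-to-right order on each. Junctions and segments are *cells*. For $p$ in a segment, a *right patch at $p$* is a patch for $(p',p)$, where $p'$ is the left neighbor of $p$. Left patches are symmetric. We use only patches whose domains avoid $u$ and $v$.

**Lemma 7.1.**

1. *A path with distinct anchored ends has only anchored vertices. So does a $2$-connected subgraph containing two distinct anchored vertices.*
2. *If $p,p'$ are anchored and $A$ contains a patch for $(p',p)$, then its whole domain is anchored.*
3. *Take a left and a right patch in one segment of a tree $T$, with domains $D_1,D_2$. If forest edges and links of the patches make $D_1\cup D_2$ induce a connected graph, then the patches make $T\cup D_1\cup D_2$ $2$-connected.*

*Proof.* Delete a vertex $x$. In (1), every remaining vertex reaches an anchored vertex other than $x$.

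For a patch with domain $D$, the set $D$ is connected if $x\notin D$, and $(T\cup D)-x$ is connected if $x\in D$. This proves (2). It also proves (3) when $x\in D_1\cup D_2$. Otherwise, $x$ lies on the subpath between the two domains, and what remains of that subpath attaches to $D_1\cup D_2$. ∎

**States.** Fix a coloring of the vertices with two colors, to be chosen later. A state has a set $\sigma$ of cells that contains $u,v$ and is connected within each tree. A tree meeting $\sigma$ is *touched*. Every other tree is *untouched* or *reserved*. If a segment is the only cell of its tree in $\sigma$, it carries a *mark* $(\gamma,d)$, where $\gamma$ is a color and $d\in\{\text{none},\text{left},\text{right}\}$.

The links chosen so far will satisfy the following invariant.

- Each cell in $\sigma$ contains an anchored vertex.
- A segment marked $(\gamma,d)$ has an anchored vertex $p$ of color $\gamma$. Unless $d=\text{none}$, a patch at $p$ in direction $d$ has been chosen.
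- Each reserved tree lies in the domain of a chosen patch for an edge of a touched tree.

Initially $\sigma=\{u,v\}$ and all other trees are untouched.

**Ears.** An *ear* is a path of forest edges and links with the following properties.

- Its ends lie in cells of $\sigma$, and its inner vertices do not.
- Its ends lie in different cells, or are distinct vertices of a segment whose two adjacent junctions are in $\sigma$.
- It avoids reserved trees and meets each untouched tree in at most one forest subpath. It meets touched trees only in an initial and a final forest subpath, each possibly a single vertex.

Adding an ear puts all its cells in $\sigma$. A segment that now needs its first mark receives $(\gamma,\text{none})$, where $\gamma$ is the color of one of its ear vertices. If the ear adds a junction adjacent to a marked segment, the mark is erased. If that mark pointed away from the junction, all cells of the tree in the marked direction also enter $\sigma$.

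**Patch steps.** Let $p$ be a vertex of the current ear in a segment $\Sigma$ of a tree $T$. We allow the following steps. Each chooses untouched trees $\mathcal Y$ off the ear for the domain of its patch, and reserves them.

- **(P1)** If a junction adjacent to $\Sigma$ is in $\sigma$, add a patch at $p$ pointing away from it. Put all cells in that direction in $\sigma$.
- **(P2)** If $\Sigma$ is marked, add a patch at $p$ in a direction $d$. Change the mark to $(\operatorname{color}(p),d)$.
- **(P3)** If the mark is $(\gamma,d)$ with $d\neq\text{none}$ and $\operatorname{color}(p)\neq\gamma$, add a patch at $p$ in the opposite direction. Put all of $T$ in $\sigma$.
- **(P4)** If the mark has a color different from that of $p$, add a patch for an edge leaving a leaf of $T$. Put all of $T$ in $\sigma$.

A state is *final for $\mathcal Y$* if the tree of $v$ is contained in $\sigma$, each tree of $\mathcal Y$ is contained in $\sigma$ or reserved, and all other trees are untouched.

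### 7.2 Correctness

**Lemma 7.2.** *The links of any run ending in a final state for $\mathcal Y$ solve $I(e,\mathcal Y)$.*

*Proof.* An ear extends within its end cells to a path with distinct anchored ends. All its vertices are therefore anchored. Parts (1) and (2) of Lemma 7.1 justify (P1) and the rule for erasing marks. Step (P2) preserves the invariant by definition, and (P4) does so by part (1).

In (P3), there are a left patch at $p_1$ and a right patch at $p_2$. Both vertices are anchored, and their colors show that they are distinct. If $p_1$ is left of $p_2$, apply parts (1) and (2). Otherwise the domains overlap, and parts (3) and (1) apply.

In a final state, all junctions of touched trees are anchored, and hence so are all their vertices. Part (2) then shows that the reserved trees are anchored. ∎

**Lemma 7.3.** *For every solution $A$ of $I(e,\mathcal Y)$, there is a run to a final state for $\mathcal Y$ that uses only links of $A$, each at most once. The run requires at most one pair of distinct vertices in each tree it touches to have different colors, and no pair in the tree of $v$.*

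*Proof.* Let $K$ be the augmented graph. We proceed in phases. Let $Z$ be the union of $\sigma$ and the reserved trees at the start of a phase. It will be $\{u,v\}$ or a union of whole trees, and no reserved tree will have a neighbor outside $Z$.

Obtain $K'$ by making $Z$ a clique and contracting each segment outside $Z$. Let $B$ be the block of $K'$ containing $Z$. Unless $Z=V(K)$, this block has a node outside $Z$. Only contracted segments can be cut vertices of $K'$.

*Building $B$.* Regard $Z$ as reached. While $B$ has unreached nodes, there is a path between distinct reached nodes whose interior is nonempty and unreached. Every such path lies in $B$. Take one with the fewest links.

The path meets each component of the unreached forest in at most one forest subpath, since otherwise a shortcut saves a link. Suppose that such a component is attached by a forest edge to a reached node $s$. The path cannot both enter and leave it by links. Otherwise we could keep an end different from $s$ and reroute the other part through the forest to $s$.

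Thus the path expands to an ear, which we add. Once all nodes of $B$ are reached, add each unused link of $B$ with an end outside $Z$ as a one-edge ear.

*Patching the branches.* In a tree meeting $B$, the cells outside $B$ form branches beyond segments of $B$. Fix such a segment $\Sigma$ in a tree $T$. Let $O$ be the set of vertices that $\Sigma$ separates from $Z$ in $K$. These sets are disjoint for different $\Sigma$. Let $p_1$ and $p_2$ be the leftmost and rightmost ends in $\Sigma$ of links of $B$.

Suppose that the right junction of $\Sigma$ is in $O$. Let $T'$ be the part of $T$ strictly on the left of $p_2$. Let $D_2$ be the component of $K[\Sigma\cup O]-T'$ containing $p_2$. We claim that the links inside $\Sigma\cup O$ with an end in $D_2$ form a right patch at $p_2$ with domain $D_2$.

The domain is connected. After deleting $x\in D_2$, each of its other vertices has a path to $Z$ in $K-x$. This path leaves $D_2$ either along a patch link into $T'$ or from $p_2$, which is adjacent to $T'$. This proves the claim. Symmetrically, if the left junction is in $O$, we get a left patch at $p_1$ with domain $D_1$.

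If only one junction is in $O$, add its patch when the relevant $p_i$ lies on an ear. Use (P1) if the other junction is already in $\sigma$. Otherwise use (P2), and the branch enters $\sigma$ when that junction does.

If both junctions are in $O$, then $p_1\neq p_2$, since $K$ has no cut vertex. There are two cases.

- If the patches share no link, they share no tree other than $T$. Use (P2) and (P3), requiring different colors on $p_1,p_2$.
- If they share a link, Lemma 7.1(3) shows that their union can be used in (P4). The vertex defining the first mark of $\Sigma$ differs from some $p_i$, and we require different colors on these two vertices.

These patches use no link of $B$. After the phase, every touched tree is contained in $\sigma$, and the new reserved trees have no neighbor outside the new set $Z$. Later phases use only links with an end outside that set. ∎

Apply Lemma 7.3 recursively to the patches of an optimal solution. Each tree is touched in at most one run in which it does not contain the initial edge. So the whole recursion requires at most one bichromatic pair per tree.

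### 7.3 Runtime Analysis

*Proof of Theorem 1.2.* Let $t\le k$ be the number of trees. We first construct the colorings, using the grouping method of [17].

By Lemma 3.3, polynomially many hash maps suffice to give the vertices of the required pairs distinct labels in $\mathbb F_2^{O(\log k)}$. Divide the trees into $O(\sqrt k)$ groups of size at most $\lceil\sqrt k\rceil$. In a group of $g$ trees, color each tree by a linear functional of the labels.

Any tuple of $g$ pairs of distinct labels is separated by a $2^{-g}$ fraction of these choices. There are $2^{O(g\log k)}$ tuples and choices. Greedy set cover [7] thus finds $O(2^gg\log k)$ choices covering all tuples, in $2^{o(k)}$ time. Taking products over the groups gives $O^*(2^{t+o(k)})$ colorings.

Fix a coloring and an edge $e$. To add an ear, first choose its initial and final forest subpaths. Then append one link and one forest subpath at a time, applying the patch steps for each subpath as it is added. This needs only polynomially many additional control states. One shortest-path computation then handles all sets $\mathcal Y$ together.

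Patches refer to subproblems with fewer vertices. We therefore repeat the computation for all $e$ in $n$ rounds, using the patches found in earlier rounds. Lemma 7.2 shows that every stored link set is feasible. Lemma 7.3 shows that a suitable coloring attains the optimum.

It remains to count states and transitions. A tree with $q=q(T)$ has at most $2q-3$ segments. Let $N(T)$ be its number of nonempty connected sets of cells. The tree can also be untouched, reserved, or chosen for the current patch. Each single-segment state has six possible marks. Including the factor two for the colorings, the tree contributes at most
$$2\bigl(3+N(T)+5(2q-3)\bigr).\tag{5}$$
For $q=2$, we have $N(T)\le6$, so (5) is at most $28$. For $q=3$, we have $N(T)\le36$, so it is at most $108<28^{3/2}$.

For $q\ge4$, root $T$ at a leaf, and insert a dummy segment between any adjacent junctions. Let $f(\Sigma)$ be one more than the number of connected cell sets whose top cell is $\Sigma$. If $\Sigma_1,\Sigma_2,\dots$ are the next segments below it, then
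$$f(\Sigma)=2+\prod_i f(\Sigma_i).$$
There are either no such segments or at least two, and all values are at least $3$. Induction gives $f(\Sigma)+0.4\le3.4^j$, where $j$ is the number of leaves below $\Sigma$.

Also $\sum_i f(\Sigma_i)\le\frac23f(\Sigma)$, so the sum of all values of $f$ is at most $3\cdot3.4^{q-1}$. Counting connected sets by their top cell gives $N(T)\le7\cdot3.4^{q-1}$. Thus (5) is less than $28^{q/2}$ for every $q\ge4$.

By (4), the total time is $O^*(2^{o(k)}28^k)\subseteq O^*(29^k)$. ∎
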